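\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{Dynamical degrees and conserved quantities of rank two mutation maps with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dynamical degree of the planar mutation map $\mu_{p,q}$ for every pair of non-zero integers $p,q$, completing work of Grigorev, Kalidindi, Quintero Santander and Roeder. Exactly nine of these maps preserve a fibration. Among all non-zero real exponents, the same nine pairs are the only ones with a conserved quantity meromorphic in $\log x$ and $\log y$. On the positive quadrant the answer is different. For $p,q>0$ we construct a real-analytic conserved quantity whenever $pq\ge4$, and we show that there is none for almost every pair with $pq<4$. This settles the real-analytic form of a problem of Machacek and Ovenhouse outside a null set of exponents.
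\end{abstract}
\maketitle

\section{Introduction.}

For non-zero real numbers $p$ and $q$, let $\mu_{p,q}=\mu^{(2)}\circ\mu^{(1)}$ be the composition of the involutions
\[
\mu^{(1)}(x,y)=\Big(\frac{1+y^q}{x},\,y\Big),\qquad
\mu^{(2)}(x,y)=\Big(x,\,\frac{1+x^p}{y}\Big).
\]
This is a real-analytic diffeomorphism of the quadrant $\R_{>0}^2$ preserving the form $\eta=dx\wedge dy/(xy)$. For integer exponents it is also a birational map of $\CP^2$. For positive integer exponents the two involutions are the mutations of a rank two cluster algebra \cite{FZ}.

A \emph{conserved quantity} is a non-constant function $H$ with $H\circ\mu_{p,q}=H$. Machacek and Ovenhouse \cite[Problem 4.1]{MO} asked for one when $p,q>0$ are real. For positive integers the map is periodic if $pq\le3$. Chen and Li \cite{CL} gave conserved Laurent polynomials for $pq=4$ and proved that there are none for $pq>4$.

Grigorev, Kalidindi, Quintero Santander and Roeder \cite{GKQR} approached the question through the \emph{dynamical degree}
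\[
\lambda_1(f)=\lim_{n\to\infty}(\deg f^n)^{1/n}.
\]
If $\lambda_1(f)>1$, then the birational map $f$ has no \emph{invariant fibration}. That is, no dominant rational map to a curve semiconjugates $f$ to a self-map of that curve. They computed $\lambda_1(\mu_{p,q})$ for $p,q\ge1$ (see also \cite{IK} for $p=q$) and for $p,q\le-2$. They left open the negative pairs with an exponent equal to $-1$, the pairs of opposite signs, and the question of conserved quantities for non-integer exponents. We treat all three.

\subsection{Results for integer exponents.}

\begin{theoreml}\label{thm:A}
Let $p,q$ be non-zero integers, $N=|pq|$ and $\lambda_1=\lambda_1(\mu_{p,q})$.
\begin{itemize}
\item[(i)] If $p,q>0$, then $\lambda_1=1$ for $N\le4$. For $N>4$ it is the largest root of $(\lambda+1)^2=N\lambda$.
\item[(ii)] If $pq<0$, then $\lambda_1>1$ is the largest real root of
\[(\lambda-1)^2(\lambda+1)=N\lambda^2.\]
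\item[(iii)] If $p,q<0$ and $N\ge4$, then $\lambda_1>1$ is the largest real root of
\[(\lambda^2-\lambda+1)^2=N\lambda^3.\]
\item[(iv)] If $p,q<0$ and $N=1$, then $\lambda_1=1$. If $p,q<0$ and $N=2$ or $3$, then $\lambda_1>1$ is the largest real root of $S_N$, where
\begin{align*}
S_2&=\lambda^6-4\lambda^5+3\lambda^4-2\lambda^3+3\lambda^2-4\lambda+1,\\
S_3&=\lambda^{12}-5\lambda^{11}+3\lambda^{10}-\lambda^9-4\lambda^8+3\lambda^7-2\lambda^6
+3\lambda^5-4\lambda^4-\lambda^3+3\lambda^2-5\lambda+1.
\end{align*}
\end{itemize}
\end{theoreml}

\begin{rem}
Part (i) is \cite[Theorem A]{GKQR}, and we do not reprove it. Part (iii) for $p,q\le-2$ is \cite[Theorem C]{GKQR}, and $S_2$ is announced in that paper without proof. The values $\lambda_1(\mu_{-1,-3})\approx4.411$ and $\lambda_1(\mu_{-1,-4})\approx5.516$ lie in the ranges predicted there numerically.
\end{rem}

Put
\[
\mathcal E=\{(p,q)\in\Z_{>0}^2: pq\le4\}\cup\{(-1,-1)\}.
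\]
This set has nine elements.

\begin{theoreml}\label{thm:B}
For non-zero integers $p,q$ the following are equivalent: $(p,q)\in\mathcal E$; $\lambda_1(\mu_{p,q})=1$; $\mu_{p,q}$ has an invariant fibration; $\mu_{p,q}$ has a rational conserved quantity.
\end{theoreml}

\subsection{Ergodic theory.}
Combining Theorem \ref{thm:B} with a theorem of Jonsson and Reschke \cite{JR} extends \cite[Theorem E]{GKQR} to every pair for which it can hold.

\begin{theoreml}\label{thm:C}
Let $p,q$ be non-zero integers with $(p,q)\notin\mathcal E$. Then $\mu_{p,q}$ has topological entropy $\log\lambda_1>0$. It has a mixing invariant probability measure $\nu$ of entropy $\log\lambda_1$, whose Lyapunov exponents satisfy $\chi_+\ge\frac12\log\lambda_1$ and $\chi_-\le-\frac12\log\lambda_1$. Saddle periodic points equidistribute to $\nu$, and $\nu$ gives no mass to pluripolar sets.
\end{theoreml}

\subsection{Results for real exponents.}
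Call a function on the quadrant \emph{log-meromorphic} if it has the form $h(\log x,\log y)$ with $h$ meromorphic on $\C^2$. Every rational expression in $\log x$, $\log y$ and arbitrary powers $x^\alpha$, $y^\beta$ is of this kind.

\begin{theoreml}\label{thm:D}
Let $p,q$ be non-zero real numbers. Then $\mu_{p,q}$ has a log-meromorphic conserved quantity if and only if $(p,q)\in\mathcal E$.
\end{theoreml}

If one asks only for analyticity on the quadrant, then the problem of Machacek and Ovenhouse has a solution in the whole range $pq\ge4$. This includes the integer pairs of positive entropy.

\begin{theoreml}\label{thm:E}
Let $p,q>0$ be real with $pq\ge4$, and write $(x^{(n)},y^{(n)})=\mu_{p,q}^n(x,y)$. Then
\[
H(x,y)=\lim_{n\to\infty}\Big(p\log^2x^{(n)}-pq\,\log x^{(n)}\log y^{(n)}+q\log^2y^{(n)}\Big)
\]
exists on $\R^2_{>0}$ and is a real-analytic conserved quantity without critical points. On $\R_{>0}^2$ the map $\mu_{p,q}$ is real-analytically conjugate to a linear automorphism of an open half-plane. It is the time-one map of the Hamiltonian flow, with respect to $\eta$, of a constant multiple of $H$.
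\end{theoreml}

The last assertion was shown for integer pairs with $pq=4$, using the Laurent invariants, in \cite[Section 4]{GKQR}. The quadratic expression is suggested by the conserved quantity found in \cite{MO} for the tropical version of the map.

\begin{theoreml}\label{thm:F}
For all real $p,q>0$ with $pq<4$ outside a countable union of proper real-analytic subsets, and hence for almost all of them, $\mu_{p,q}$ has no real-analytic conserved quantity on $\R^2_{>0}$. There is none even on a connected neighborhood of its fixed point. One such pair is $p=q=\log_23$.
\end{theoreml}

\begin{rem}
The exceptional set is described explicitly in Proposition \ref{prop:criterion}. We expect that for $pq<4$ only the five integer pairs have a real-analytic conserved quantity on the quadrant, but we have not proved this. Of the results above, Theorem \ref{thm:F} is the only one that does not cover its whole range of exponents.
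\end{rem}

\subsection{Structure of the paper.}
Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:patterns} we obtain an exact equation for the degrees by counting singularity patterns. This way of counting is due to Halburd \cite{Ha}; see \cite{RGWMS} for unconfined patterns, and \cite{DL,BDJ} for the related use of tropicalization. It requires no algebraically stable model. We solve the equation in Sections \ref{sec:neg} and \ref{sec:mixed}, which proves Theorem \ref{thm:A}. Section \ref{sec:mero} contains the proofs of Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D}. Sections \ref{sec:big} and \ref{sec:small} prove Theorems \ref{thm:E} and \ref{thm:F} and are independent of Sections \ref{sec:patterns}--\ref{sec:mero}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The recurrence.}
Let $a_n=p$ for even $n$ and $a_n=q$ for odd $n$. Define $x_0=x$, $x_1=y$ and
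\begin{equation}\label{eq:rec}
x_{n-1}x_{n+1}=1+x_n^{a_n}.
\end{equation}
Then $\mu_{p,q}^n=(x_{2n},x_{2n+1})$, and $\eta=dx_n\wedge dx_{n+1}/(x_nx_{n+1})$ for every $n$. Exchanging $x$ and $y$ conjugates $\mu_{q,p}$ to $\mu^{(1)}\circ\mu^{(2)}$, so $\mu_{q,p}$ and $\mu_{p,q}$ are conjugate.

Throughout, $N=|pq|$, $\kappa=\sqrt N$ and $[v]_+=\max(v,0)$. We put
\[
s_0=0,\quad s_1=1,\quad s_{k+1}=\kappa s_k-s_{k-1},\qquad L(w_0,w_1)=(w_1,\kappa w_1-w_0).
\]
If $\kappa\ge2$, then $s_k$ is increasing and $s_k\ge k$. If $\kappa=2\cos\theta$ with $0<\theta<\pi/2$, then $s_k=\sin k\theta/\sin\theta$ and $L$ is conjugate to the rotation by $\theta$.

\subsection{Degrees.}
Let $p,q$ be integers and $S=\CP^1\times\CP^1$. The \emph{degree} of a divisor on $S$ is the sum of the two entries of its bidegree. Let $d_n$ be the degree of the zero divisor of $x_n$. It is also the degree of the zero divisor of $x_n-c$ for any $c\in\C$. The degree of $\mu_{p,q}^n$ with respect to the ample class $(1,1)$ is $d_{2n}+d_{2n+1}$. Hence
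\begin{equation}\label{eq:radius}
\textstyle\sum d_nz^n\ \text{ has radius of convergence }\ \lambda_1(\mu_{p,q})^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:pring}
Let $F,R$ be holomorphic for $|z|<\rho$, with $F(0)=1$ and $R>0$ on $(0,\rho)$. Suppose that the Taylor series of $R/F$ at $0$ has non-negative coefficients. Then its radius of convergence is the least zero of $F$ in $(0,\rho)$ if there is one, and is at least $\rho$ otherwise.
\end{lemma}

\begin{proof}
The poles of $R/F$ in $(0,\rho)$ are exactly the zeros of $F$ there. By Pringsheim's theorem, a radius of convergence smaller than $\rho$ is one of these poles.
\end{proof}

\subsection{Quoted results.}

\begin{propo}[\cite{DF,DN}; see {\cite[Proposition 1.1]{GKQR}}]\label{prop:fib}
A birational self-map of $\CP^2$ with an invariant fibration has dynamical degree $1$.
\end{propo}

\begin{theo}[{\cite[Corollary C]{JR}}, building on \cite{BD,Du,DDG}]\label{thm:JR}
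Let $f$ be a birational self-map of $\CP^2$, defined over a number field, with $\lambda=\lambda_1(f)>1$. There is a mixing invariant probability measure $\nu$, giving no mass to pluripolar sets, such that $h_\nu(f)=h_{\rm top}(f)=\log\lambda$ and $\pm\chi_\pm\ge\frac12\log\lambda$. The saddle periodic points equidistribute to $\nu$.
\end{theo}

\begin{theo}[Birkhoff; see {\cite[\S\S23--24]{SM}}, \cite{Mo}]\label{thm:birk}
Let $f$ be a real-analytic area-preserving map of the plane near a fixed point $O$. Suppose that its multipliers are $e^{\pm i\vartheta}$, with $e^{ik\vartheta}\ne1$ for $1\le k\le4$. In a suitable real-analytic coordinate $z\in\C$ centered at $O$,
\[
f(z)=ze^{i(\vartheta+\vartheta_1|z|^2)}+O(|z|^4),\qquad\vartheta_1\in\R.
\]
If $\vartheta_1\ne0$, then every neighborhood of $O$ contains a periodic orbit other than $O$.
\end{theo}

\section{Singularity patterns}\label{sec:patterns}

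In this section $p,q$ are non-zero integers. Fix an irreducible curve $\Gamma\subset S$. Let $\ord$ be the order of vanishing along $\Gamma$, and put $v_n=\ord x_n$. Call an index $n\ge1$ \emph{singular} if $\ord(1+x_n^{a_n})>0$. In that case $v_n=0$ and $x_n$ is constant on $\Gamma$. Let $\gamma_n\in\C(\Gamma)^\times$ be the restriction to $\Gamma$ of $x_n^{v_{n+1}}x_{n+1}^{-v_n}$.

\begin{lemma}\label{lem:trop}
If $n$ is not singular, then $v_{n-1}+v_{n+1}=\min(0,a_nv_n)$ and $\gamma_n=\gamma_{n-1}$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:rec}. The quotient $\gamma_n/\gamma_{n-1}$ is therefore the restriction of $x_n^{\min(0,a_nv_n)}(1+x_n^{a_n})^{-v_n}$. This function equals $1$ if $v_n=0$, equals $(1+x_n^{a_n})^{-v_n}$ if $a_nv_n>0$, and equals $(1+x_n^{-a_n})^{-v_n}$ if $a_nv_n<0$. In each case it restricts to $1$.
\end{proof}

In terms of $V_n=\sqrt{|a_n|}\,v_n$, the first identity reads
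\begin{equation}\label{eq:trop}
V_{n-1}+V_{n+1}=\kappa\min\big(0,\operatorname{sign}(a_n)V_n\big).
\end{equation}

\subsection{Boundary curves.}
The four curves $x=0,\infty$ and $y=0,\infty$ have $(v_0,v_1)=(\pm1,0)$ or $(0,\pm1)$. We call them \emph{boundary curves}.

\begin{lemma}\label{lem:boundary}
A boundary curve has no singular index, so it satisfies \eqref{eq:trop} for all $n\ge1$.
\end{lemma}

\begin{proof}
Here $\gamma_0$ is non-constant. If $n$ were the first singular index, then $\gamma_0=\gamma_{n-1}=x_n^{-v_{n-1}}|_\Gamma$ would be constant.
\end{proof}

Summing over the four boundary curves, define
\[
R(z)=\sum_\Gamma\sum_{n\ge1}[V_n]_+z^n .
\]
The coefficients of $R$ are non-negative. The coefficient of $z$ is positive, because of the curve $y=0$.

\subsection{Interior curves.}
Now suppose that $\Gamma$ meets $(\C^*)^2$. Let $\T_n$ be the torus with coordinates $(x_n,x_{n+1})$. Say that $\Gamma$ is \emph{visible at time $n$} if $\ord$ is the order of vanishing along a curve in $\T_n$. This forces $v_n=v_{n+1}=0$, and it holds for $n=0$.

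The change of coordinates $\T_{m-1}\dashrightarrow\T_m$ is an isomorphism off the lines $1+x_m^{a_m}=0$. So if $\Gamma$ is visible at time $m-1$, there are two possibilities. If $m$ is not singular, then $\Gamma$ is visible at time $m$. If $m$ is singular, then $\Gamma$ is a line $x_m=\zeta$ in $\T_{m-1}$ with $\zeta^{a_m}=-1$, and
\[
\ord(1+x_m^{a_m})=1,\qquad (v_m,v_{m+1})=(0,1),\qquad\gamma_m=\zeta .
\]
In the second case we say that \emph{a pattern starts at $m$}.

Let $\sigma_j=\sigma^{(m)}_j$ be the value at $n=m+j$ of the solution of \eqref{eq:trop} with values $0,1$ at $n=m,m+1$. Let $\ell=\ell_m\in\Z_{>0}\cup\{\infty\}$ be the first positive $j$ with $\sigma_j=0$. These data depend only on the parity of $m$. An index with $v_n\ne0$ is not singular, so $V_{m+j}=\sqrt{|a_{m+1}|}\,\sigma_j$ for $0\le j\le\ell$. If $\ell$ is finite, we say that the pattern \emph{ends} at $m+\ell$. In every case below we will check the following condition:
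\begin{equation}\label{eq:cond}
\text{if $\ell_m<\infty$, then $a_{m+\ell_m}=a_m$ and $\sigma^{(m)}_{\ell_m-1}=1$.}
\end{equation}

\begin{lemma}\label{lem:end}
Assume \eqref{eq:cond}. If a pattern ends at $k$, then $\ord(1+x_k^{a_k})=1$ and $\Gamma$ is visible at time $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:cond}, $(v_{k-1},v_k)=(1,0)$. By Lemma \ref{lem:trop}, $x_k^{-1}|_\Gamma=\gamma_{k-1}=\gamma_m=\zeta$. Thus the birational map $(x_{k-1},x_k):S\dashrightarrow\C^2$ contracts $\Gamma$ to the point $(0,\zeta^{-1})$. Also, $\zeta^{-1}$ is a simple zero of $1+x^{a_k}$.

The form $\eta$ has order $0$ along $\Gamma$, so $dx_{k-1}\wedge dx_k=x_{k-1}x_k\eta$ has order exactly $1$. Among the divisors lying over a point of $\C^2$, only the exceptional curve of the first blowup has this property: each later blowup gives order at least $2$. So $\ord$ is the valuation of that exceptional curve.

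It follows that $\ord(x_k-\zeta^{-1})=1$ and that $(x_k-\zeta^{-1})/x_{k-1}$ is non-constant on $\Gamma$. By \eqref{eq:rec}, $x_{k+1}$ has order $0$ and is non-constant on $\Gamma$. Hence $\Gamma$ is the line $x_k=\zeta^{-1}$ in $\T_k$.
\end{proof}

\subsection{The degree equation.}
For $m\ge1$, let $b_m$ be the total degree of the curves for which a pattern starts at $m$. Put
\[
e_m=\frac{b_m}{\sqrt{|a_m|}},\qquad E(z)=\sum_{m\ge1}e_mz^m,\qquad
G_m(z)=\kappa\sum_{0<j<\ell_m}[\sigma_j^{(m)}]_+z^j .
\]
We read $z^\infty$ as $0$.

\begin{propo}\label{prop:renewal}
Assume \eqref{eq:cond} for all $m$. Then $E$ has radius of convergence $\lambda_1(\mu_{p,q})^{-1/2}$, and as formal series
\begin{equation}\label{eq:renewal}
\sum_{m\ge1}e_mz^m\big(1+z^{\ell_m}-G_m(z)\big)=R(z).
\end{equation}
\end{propo}

\begin{proof}
We compute $D(z)=\sum_{n\ge1}\sqrt{|a_n|}\,d_nz^n$ in two ways. By Lemma \ref{lem:end}, an interior curve is visible at all times except during its patterns, and these do not overlap.

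The zero divisor of $1+x_n^{a_n}$ has degree $|a_n|d_n$. By Lemmas \ref{lem:boundary} and \ref{lem:end}, it consists of the curves for which a pattern starts or ends at $n$, each with multiplicity one. Therefore
\[
D=\sum e_mz^m(1+z^{\ell_m}).
\]
Together with \eqref{eq:radius}, this gives the radius of convergence of $E$.

The zero divisor of $x_n$ consists of boundary curves and of curves that are inside a pattern at time $n$. The patterns starting at $m$ contribute $b_m\sqrt{|a_{m+1}|}\,[\sigma_j]_+=\kappa e_m[\sigma_j]_+$ to the coefficient of $z^{m+j}$ in $D$. Therefore $D=R+\sum e_mz^mG_m$.
\end{proof}

\section{Dynamical degree when $p,q\le-1$}\label{sec:neg}

Here \eqref{eq:trop} becomes $V_{n-1}+V_{n+1}=-\kappa[V_n]_+$, so $\sigma$, $\ell$ and $G$ do not depend on $m$. By induction on $k$, up to the first zero of $\sigma$ we have
\begin{equation}\label{eq:negpattern}
\sigma_{3k-2}=s_k,\qquad\sigma_{3k-1}=-s_{k+1},\qquad\sigma_{3k}=-s_k\qquad(k\ge1).
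\end{equation}
Equation \eqref{eq:renewal} becomes $EF=R$, with $F=1+z^\ell-G$.

The sequence $1,0,-1,0,1$ satisfies the recurrence. Hence every boundary curve has $V_m=0<V_{m+1}$ for some $m\le3$, and from there on it follows a positive multiple of $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:A}(iii)]
Let $N\ge4$. All $s_k$ with $k\ge1$ are positive. So $\ell=\infty$, condition \eqref{eq:cond} is vacuous, and
\[
G(z)=\kappa\sum_{k\ge1}s_kz^{3k-2}=\frac{\kappa z}{1-\kappa z^3+z^6}.
\]
Let $\rho$ be the radius of convergence of $G$. The series $R$ also converges for $|z|<\rho$, by the description of the boundary curves. On $(0,\rho)$ the function $G$ increases from $0$ to $\infty$.

By Lemma \ref{lem:pring} and Proposition \ref{prop:renewal}, $\lambda_1^{-1/2}$ is the least positive solution of $G(z)=1$. After division by $1+z^2$ this equation reads $1-z^2+z^4=\kappa z$. With $\lambda=z^{-2}$ it becomes $(\lambda^2-\lambda+1)^2=N\lambda^3$. The largest root exceeds $1$ because $N>1$.
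\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iv)]
For $N=1,2,3$ we have $\kappa=2\cos(\pi/h)$ with $h=3,4,6$ respectively. The first zero of $s_k$ with $k>0$ is $s_h$, and $s_{h-1}=1$. By \eqref{eq:negpattern}, $\ell=3h-4$ and $\sigma_{\ell-1}=1$. For $N=2,3$ the number $\ell$ is even, and for $N=1$ we have $p=q$. So \eqref{eq:cond} holds.

After the terms $1,0$ that end $\sigma$, the recurrence continues with $-1,0,1$. So the sequences of the boundary curves are periodic, and $R$ converges for $|z|<1$. From \eqref{eq:negpattern},
\[
F(z)=\begin{cases}
(1-z)(1-z^4),&N=1,\\
1-2z^4+z^8-\sqrt2\,(z+z^7),&N=2,\\
1-3z^4-3z^{10}+z^{14}-\sqrt3\,(z+2z^7+z^{13}),&N=3.
\end{cases}
\]
We apply Lemma \ref{lem:pring} with $\rho=1$. If $N=1$, then $F$ has no zero in $(0,1)$, so $\lambda_1=1$.

If $N=2$ or $3$, then $F(1)<0$. So $F$ has a least positive zero $z_0<1$, and $\lambda_1=z_0^{-2}$. Since $F(-z)>F(z)$ for $z>0$, the number $z_0$ is also the least positive zero of $F(z)F(-z)$. Expanding gives
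\[
F(z)F(-z)=(1+z^2)^2S_N(z^2).
\]
As $S_N$ is palindromic, $z_0^{-2}$ is its largest real root.
\end{proof}

\section{Dynamical degree when $pq<0$}\label{sec:mixed}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
By conjugacy we may assume $p>0>q$. For odd $m$, \eqref{eq:trop} gives $\sigma_1=1$ and $\sigma_2=0$. Thus $\ell_m=2$, $G_m=\kappa z$, and \eqref{eq:cond} holds.

Next suppose that $n$ is even and $(V_n,V_{n+1})=(u,v)$ with $u,v\ge0$. By \eqref{eq:trop}, the next four terms are
\begin{equation}\label{eq:four}
-u',\ -v',\ u',\ v',\qquad\text{where}\quad u'=u+\kappa v,\quad v'=v+\kappa u'.
\end{equation}
The linear map $(u,v)\mapsto(u',v')$ has trace $N+2$ and determinant $1$. Put $\Delta(z)=1-(N+2)z^4+z^8$, and let $\rho<1$ be its least positive zero. Starting from $(u,v)=(0,1)$, we find that for even $m$
\[
\ell_m=\infty,\qquad G_m(z)=\frac{\kappa z(1-z^4)+Nz^4}{\Delta(z)}.
\]
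Each boundary curve has $V_n,V_{n+1}\ge0$ for $n=0$ or for $n=2$. By \eqref{eq:four}, $R$ converges for $|z|<\rho$.

Split $E=E_0+E_1$ and $R=R_0+R_1$ into even and odd parts. The odd and even parts of \eqref{eq:renewal} are
\[
(1+z^2)E_1-\frac{\kappa z(1-z^4)}{\Delta}E_0=R_1,\qquad
\Big(1-\frac{Nz^4}{\Delta}\Big)E_0-\kappa zE_1=R_0 .
\]
Eliminating $E_1$ gives
\[
\Big(1-\frac{Nz^2}{\Delta}\Big)E_0=R_0+\frac{\kappa z}{1+z^2}R_1 .
\]
The right side is holomorphic for $|z|<\rho$ and positive on $(0,\rho)$. On that interval $Nz^2/\Delta$ increases from $0$ to $\infty$. By Lemma \ref{lem:pring}, the radius of convergence of $E_0$ is the least positive zero $z_0<\rho$ of $\Delta-Nz^2$. The equation for the odd part shows that $E_1$ also converges for $|z|<z_0$. Hence $\lambda_1=z_0^{-2}>1$. Finally, with $\lambda=z^{-2}$,
\[
\lambda^4(\Delta-Nz^2)=(\lambda+1)\big((\lambda-1)^2(\lambda+1)-N\lambda^2\big).\qedhere
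\]
\end{proof}

\begin{rem}
For $(p,q)=(1,-1)$ we have $R=z+z^2+z^3+2z^4+3z^5+2z^6+\cdots$. The two expressions for $D$ then give $d_1,\dots,d_6=1,2,3,4,7,9$, in agreement with direct iteration. In this case $\lambda_1=1+2\cos(2\pi/7)$.
\end{rem}

\section{Ruling out meromorphic conserved quantities}\label{sec:mero}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
A rational conserved quantity is an invariant fibration. An invariant fibration forces $\lambda_1=1$ by Proposition \ref{prop:fib}, and $\lambda_1=1$ forces $(p,q)\in\mathcal E$ by Theorem \ref{thm:A}.

Conversely, let $(p,q)\in\mathcal E$. If $p,q>0$ and $pq\le3$, then the map is periodic, so it has rational conserved quantities. For $(2,2)$, $(4,1)$ and $(-1,-1)$, both involutions preserve, respectively,
\[
\frac{x^2+y^2+1}{xy},\qquad\frac{x^4+(1+y)^2}{x^2y},\qquad x+y+\frac1x+\frac1y+\frac1{xy}.
\]
The first two functions are from \cite{CL}, and the third is classical. The pair $(1,4)$ is conjugate to $(4,1)$. This proves Theorem \ref{thm:B}. Since $\mu_{p,q}$ is defined over $\mathbb Q$, Theorem \ref{thm:C} now follows from Theorem \ref{thm:JR}.
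\end{proof}

\begin{lemma}\label{lem:monodromy}
Let $p,q$ be non-zero real numbers, and let $H$ be a log-meromorphic conserved quantity of $\mu_{p,q}$. Then $H$ extends to a meromorphic function on $(\C^*)^2$, and $p,q\in\Z$.
\end{lemma}

\begin{proof}
Write $H=h(u,v)$ with $u=\log x$ and $v=\log y$. Invariance is equivalent to $H\circ\mu^{(1)}=H\circ\mu^{(2)}$, that is,
\[
h\big(-u+\log(1+e^{qv}),\,v\big)=h\big(u,\,-v+\log(1+e^{pu})\big).
\]
This identity persists under analytic continuation in $\{e^{pu}\ne-1\}\times\{e^{qv}\ne-1\}$. Let $v$ go once around a zero of $1+e^{qv}$. The right side returns to itself, while the first argument on the left increases by $2\pi i$. So $h$ is $2\pi i$-periodic in its first variable. By symmetry it is $2\pi i$-periodic in its second variable too. Thus $H$ is meromorphic on $(\C^*)^2$, and
\begin{equation}\label{eq:Hid}
H\big((1+e^{qv})e^{-u},\,e^v\big)=H\big(e^u,\,(1+e^{pu})e^{-v}\big).
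\end{equation}

The right side of \eqref{eq:Hid} is unchanged by $v\mapsto v+2\pi i$. Hence so is the left side, which gives
\[
H\big(c(v)x,e^v\big)=H(x,e^v),\qquad c(v)=\frac{1+e^{2\pi iq}e^{qv}}{1+e^{qv}} .
\]
Suppose that $q\notin\Z$. Then $c$ is a non-constant M\"obius function of $e^{qv}$. So for uncountably many $v$, the number $c(v)$ has modulus one and is not a root of unity. A meromorphic function on $\C^*$ that is invariant under an irrational rotation is constant. Therefore $\partial H/\partial x$ vanishes on uncountably many lines $y=\text{const}$, and so it vanishes identically.

Now $H$ depends only on $y$, and varying $u$ in \eqref{eq:Hid} shows that $H$ is constant. This contradiction proves that $q\in\Z$. The same argument applies to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Rational functions are log-meromorphic, so Theorem \ref{thm:B} gives one direction. Conversely, let $H$ be a log-meromorphic conserved quantity. By Lemma \ref{lem:monodromy}, $p,q\in\Z$ and $H$ is meromorphic on $(\C^*)^2$.

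Suppose that $(p,q)\notin\mathcal E$, and let $\nu$ be the measure of Theorem \ref{thm:C}. It gives no mass to the complement of the torus or to the polar set of $H$. So $H$ is an invariant function defined $\nu$-almost everywhere. By ergodicity, some level set of $H$ has full measure. This level set is an analytic curve in $(\C^*)^2$, hence pluripolar, which is a contradiction.
\end{proof}

\section{Real exponents with $pq\ge4$}\label{sec:big}

Let $p,q>0$ and $pq\ge4$. Write $\kappa=t+t^{-1}$ with $t\ge1$. Then $s_n=n$ if $t=1$, and $s_n$ is comparable to $t^n$ if $t>1$. On the quadrant put $U_n=\sqrt{a_n}\log x_n$. The recurrence \eqref{eq:rec} becomes
\begin{equation}\label{eq:U}
U_{n-1}+U_{n+1}=\kappa U_n+g_n(U_n),\qquad g_n(u)=\sqrt{a_{n+1}}\,\log\big(1+e^{-\sqrt{a_n}\,u}\big)>0 .
\end{equation}
We compare it with the linear recurrence $W_{n-1}+W_{n+1}=\kappa W_n$. The linear solution with initial data $w=(W_0,W_1)$ is
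\[
W_n=(W_1-W_0/t)\,s_n+W_0t^{-n}.
\]
It tends to $+\infty$ exactly when $w$ lies in the $L$-invariant half-plane $\Pi=\{W_1>W_0/t\}$.

The next lemma is a quantitative form of the unboundedness of orbits proved in \cite{MO}.

\begin{lemma}\label{lem:escape}
For every real solution of \eqref{eq:U} there is $c>0$ such that $U_n\ge cs_n$ for all large $n$.
\end{lemma}

\begin{proof}
Put $D_n=U_{n+1}-U_n/t$. Then $D_n=tD_{n-1}+g_n(U_n)>tD_{n-1}$. If $D_m>0$ for some $m\ge0$, induction gives $U_{m+j}\ge D_ms_j+U_mt^{-j}$, and the lemma follows.

Otherwise $U_{n+1}\le U_n/t$ for all $n\ge0$. By \eqref{eq:rec} we have $U_n+U_{n+2}>0$, so no $U_n$ can be $\le0$. Thus $U_n$ decreases to a limit $U_\infty\ge0$. Then \eqref{eq:U} gives $g_n(U_n)\to(2-\kappa)U_\infty\le0$. This contradicts $g_n(U_n)\ge\min(g_0(U_0),g_1(U_0))>0$.
\end{proof}

\begin{propo}\label{prop:wave}
The relation $s_n(U_n-W_n)\to0$ is a bijection between linear solutions with $w\in\Pi$ and real solutions of \eqref{eq:U}. The resulting map $\Psi:\Pi\to\R^2$, $w\mapsto(U_0,U_1)$, is a real-analytic diffeomorphism with Jacobian $1$.
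\end{propo}

\begin{proof}
\emph{Existence.} Fix a point of $\Pi$ and a small ball $B\subset\C^2$ around it. For $w\in B$ and large $k$, $\re W_k$ is at least a fixed positive multiple of $s_k$. On the closed unit ball of bounded complex sequences $(r_n)_{n\ge n_0}$, define
\[
(Tr)_n=\sum_{k>n}s_{k-n}\,g_k(W_k+r_k).
\]
The functions $g_k$ are holomorphic for $\re u>0$, and $g_k$ and $g_k'$ decay exponentially in $\re u$. So for some $c>0$, both $(Tr)_n$ and its Lipschitz constant in $r$ are $O(\varepsilon_n)$, uniformly on $B$, where
\[
\varepsilon_n=\sum_{k>n}s_ke^{-cs_k},\qquad s_n\varepsilon_n\to0 .
\]
For large $n_0$ the map $T$ is therefore a contraction. Its fixed point $r$ is holomorphic in $w$, is real for real $w$, and satisfies $r_n=O(\varepsilon_n)$. The recurrence for $s_k$ gives
\[
r_{n-1}+r_{n+1}-\kappa r_n=g_n(W_n+r_n).
\]
Thus $U=W+r$ solves \eqref{eq:U} for $n>n_0$. For real $w$ we extend it backwards by \eqref{eq:U}. The result depends real-analytically on $w$.

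\emph{Bijectivity.} Let $U$ be any real solution, and put $r_n=\sum_{k>n}s_{k-n}g_k(U_k)$. By Lemma \ref{lem:escape} the sum converges and $s_nr_n\to0$. The sequence $W=U-r$ is a linear solution tending to $+\infty$, so its initial data lie in $\Pi$.

No non-zero linear solution is $o(1/s_n)$. So this $W$ is the only linear solution related to $U$. Moreover, for large $n_0$ the sequence $r$ is the fixed point of the contraction $T$ attached to $W$. So $U$ is the only solution related to $W$.

\emph{The Jacobian.} Each step $(U_{n-1},U_n)\mapsto(U_n,U_{n+1})$ has Jacobian $1$. Hence $\det D\Psi$ is the determinant of $\partial(U_n,U_{n+1})/\partial w$ for every $n$. By Cauchy's estimates this matrix is $L^n+O(\varepsilon_n)$. Since $\|L^n\|=O(s_n)$, its determinant is $1+O(s_n\varepsilon_n)$. Letting $n\to\infty$ gives $\det D\Psi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
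Use $(U_0,U_1)$ as coordinates on the quadrant, so that $dU_0\wedge dU_1=\kappa\eta$. Shifting indices by two in Proposition \ref{prop:wave} gives $\mu_{p,q}\circ\Psi=\Psi\circ L^2$. This is the required conjugacy.

The quadratic form $K(w)=W_0^2-\kappa W_0W_1+W_1^2$ is $L$-invariant and has no critical point in $\Pi$. Hence $K\circ\Psi^{-1}$ is a real-analytic conserved quantity without critical points. Since $W_n=O(s_n)$ and $U_n-W_n=o(1/s_n)$,
\[
K(U_{2n},U_{2n+1})=K(W_{2n},W_{2n+1})+o(1)=K(w)+o(1).
\]
The left side is the expression in the theorem. So the limit $H$ exists and equals $K\circ\Psi^{-1}$.

Finally, $L-\frac\kappa2I$ is the Hamiltonian vector field of $K/2$, and its flow preserves $\Pi$. We have $L=\exp\big(\tau(L-\frac\kappa2I)\big)$, where $\tau=\log t/\sinh(\log t)$ for $t>1$ and $\tau=1$ for $t=1$. The area-preserving map $\Psi$ carries this flow to the Hamiltonian flow of a multiple of $H$.
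\end{proof}

\begin{rem}
There is no conflict with Theorem \ref{thm:C}. By Lemma \ref{lem:escape} and Poincar\'e recurrence, the measure $\nu$ gives no mass to the positive quadrant.
\end{rem}

\section{Real exponents with $pq<4$}\label{sec:small}

Let $p,q>0$ and $\kappa=2\cos\theta$ with $0<\theta<\pi/2$. We show that periodic points are isolated and that they accumulate at the fixed point. These two properties are incompatible with an analytic conserved quantity. This strategy was used by Cima, Gasull and Ma\~nosa \cite{CGM}. Our maps are not algebraic in general, so isolation needs a separate argument.

\subsection{Isolated periodic points.}

\begin{propo}\label{prop:isolated}
If $\theta/\pi$ is irrational, then for every $k\ge1$ the fixed points of $\mu_{p,q}^k$ in $\R_{>0}^2$ are isolated.
\end{propo}

\begin{proof}
Let $m=2k$. For $\xi=(\xi_n,\xi_n')\in(S^1)^{2m}$, consider the analytic set
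\[
Z_\xi=\big\{u\in\C^{\Z/m\Z}:\ \xi_ne^{u_{n-1}+u_{n+1}}=1+\xi_n'e^{a_nu_n}\text{ for all }n\big\}.
\]
A fixed point of $\mu^k_{p,q}$ gives a point $u_n=\log x_n$ of $Z_{(1,\dots,1)}$. We show that all points of all the sets $Z_\xi$ are isolated.

\textbf{Step 1:} \emph{The real parts $\re u_n$ are bounded above on $\bigcup_\xi Z_\xi$.} Suppose not. Take a sequence of points along which $M=\max_n\re u_n\to\infty$ and each $\sqrt{a_n}\re u_n/M$ has a limit $w_n\in[-\infty,\infty)$. The sequence $(w_n)_{n\in\Z}$ is $m$-periodic and has a positive term. Taking absolute values in the equations gives
\begin{equation}\label{eq:w}
w_{n-1}+w_{n+1}=\kappa[w_n]_+\qquad\text{whenever }w_n\ne0 .
\end{equation}
In particular, the neighbors of a non-zero term are finite.

Call an index $j$ \emph{positive} if $w_j>0$, and for such $j$ put $\mathbf w_j=(w_{j-1},w_j)$. Then $L\mathbf w_j=(w_j,w_{j+1})$. If $w_{j+1}>0$, this is $\mathbf w_{j+1}$. If $w_{j+1}<0$, then \eqref{eq:w} gives $w_{j+2}=-w_j$ and $w_{j+3}=-w_{j+1}$. So whenever $w_{j+1}\ne0$, the next positive index $j'$ satisfies
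\[
\mathbf w_{j'}=\pm L\mathbf w_j .
\]
If $w_{j+1}\neq0$ for every positive $j$, then going through one period gives $L^r\mathbf w_j=\pm\mathbf w_j$ with $r\ge1$. This is impossible for an irrational rotation. So there is $j$ with $w_j>0=w_{j+1}$.

Now go backwards from $j$ through the positive indices. If $i$ is positive and $w_{i-1}\ne0$, then by the same computation the preceding positive index is $i-1$ or $i-3$, and it is followed by a non-zero term. Since $w_{j-m+1}=0$, we cannot reach $j-m$ in this way. So we stop at a positive index $i\le j$ with $w_{i-1}=0$. Then $L^r(0,w_i)=\pm(w_j,0)$ for some $r\ge1$. This forces $s_{r+1}=0$, that is, $\sin((r+1)\theta)=0$, which is a contradiction.

\textbf{Step 2:} \emph{The maximum principle.} Let $\Sigma\subset\R^m$ be the set of real parts of non-isolated points of the sets $Z_\xi$. Translation by a purely imaginary vector takes each $Z_\xi$ to another one. So $\Sigma$ is also the set of real points that are non-isolated in some $Z_\xi$. It is closed, because $(S^1)^{2m}$ is compact and the local fiber dimension of a holomorphic map is upper semicontinuous.

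Suppose that $\Sigma\neq\emptyset$. By Step 1, the function $\sum u_n$ attains its maximum over $\Sigma$ on a non-empty compact set $\Sigma'$. Choose $u\in\Sigma'$ of largest Euclidean norm. There is a non-constant holomorphic disk $\varphi$ in some $Z_\xi$ with $\varphi(0)=u$, and $\re\varphi$ takes values in $\Sigma$.

The harmonic function $\sum\re\varphi_n$ is maximal at $0$, hence constant. So $\re\varphi$ takes values in $\Sigma'$. Then the subharmonic function $|\re\varphi|^2$ is maximal at $0$, hence constant. Its Laplacian is $2\sum|\varphi_n'|^2$, so $\varphi$ is constant. This contradiction shows that $\Sigma=\emptyset$.
\end{proof}

\subsection{The twist at the fixed point.}
A fixed point satisfies $x^2=1+y^q$ and $y^2=1+x^p$. Eliminating $y$ expresses $\log x$ as a fixed point of a contraction of $\R$ with constant $pq/4$. So there is a unique fixed point $O=(x_*,y_*)$, and it depends analytically on $(p,q)$. Put
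\[
\alpha=\frac1{1+x_*^p},\qquad\beta=\frac1{1+y_*^q},\qquad P=p(1-\beta),\qquad Q=q(1-\alpha),\qquad C=PQ\in(0,4),
\]
\[
\Theta=C(6C-4)\alpha\beta+(7C-8)(P\alpha^2+Q\beta^2)-(C-1)(4-C)(P\alpha+Q\beta).
\]

\begin{lemma}\label{lem:twist}
If $(C-1)(C-2)\Theta\ne0$, then every neighborhood of $O$ contains a periodic orbit other than $O$.
\end{lemma}

\begin{proof}
In the coordinates $X=p\log(x/x_*)$ and $Y=q\log(y/y_*)$, the map preserves area and is given by
\[
X+X'=Pf_\beta(Y),\qquad Y+Y'=Qf_\alpha(X'),\qquad f_a(u)=u+\tfrac a2u^2+\tfrac{a(2a-1)}6u^3+O(u^4).
\]
The linear part has trace $C-2$. So the multipliers are $e^{\pm2i\omega_0}$, where $2\cos\omega_0=\sqrt C$. As $C\ne1,2$, they are not roots of unity of order at most $4$.

Take the coordinate $z=\epsilon e^{i\phi}$ of Theorem \ref{thm:birk}, and write the rotation angle in the normal form as $2\omega$, with $\omega=\omega_0+\omega_1\epsilon^2$. We must show that $\omega_1\ne0$. For fixed $\epsilon$, write the two coordinates of the point $z$ as $X(\phi)$ and $Y(\phi+\omega)$. Modulo $O(\epsilon^4)$,
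\[
X(\phi+\omega)+X(\phi-\omega)=Pf_\beta(Y(\phi)),\qquad Y(\phi+\omega)+Y(\phi-\omega)=Qf_\alpha(X(\phi)).
\]
Let $X_k,Y_k$ be the Fourier coefficients. They are $O(\epsilon^{|k|})$ for $k\ne0$ and $O(\epsilon^2)$ for $k=0$. After multiplying $z$ by a constant, we have $X_1=\sqrt P\,\epsilon$ and $Y_1=\sqrt Q\,\epsilon$ to leading order. The equations for $k=0$ and $k=2$ give, to leading order,
\[
X_0=\frac{C(2\beta+P\alpha)}{4-C}\,\epsilon^2,\qquad X_2=-\frac{C\big((C-2)\beta+P\alpha\big)}{2(C-1)(4-C)}\,\epsilon^2 .
\]
The formulas for $Y_0,Y_2$ follow by exchanging $(\alpha,P)$ with $(\beta,Q)$. For $k=1$ we get
\begin{align*}
2\cos\omega\;X_1&=PY_1\big(1+\beta(Y_0+Y_2)+\tfrac12Q\beta(2\beta-1)\epsilon^2+O(\epsilon^3)\big),\\
2\cos\omega\;Y_1&=QX_1\big(1+\alpha(X_0+X_2)+\tfrac12P\alpha(2\alpha-1)\epsilon^2+O(\epsilon^3)\big).
\end{align*}
Multiplying these two equations and substituting gives
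\[
4\cos^2\omega=C\Big(1+\frac{\Theta\,\epsilon^2}{2(C-1)(4-C)}+O(\epsilon^3)\Big).
\]
Hence $\omega_1\ne0$, and Theorem \ref{thm:birk} applies.
\end{proof}

As a check, $\Theta$ vanishes for the periodic maps $(p,q)=(1,1)$, $(1,2)$ and $(1,3)$.

\subsection{Non-existence of conserved quantities.}

\begin{propo}\label{prop:criterion}
Suppose that $pq\ne4\cos^2(\pi r)$ for all rational $r$, and that $(C-1)(C-2)\Theta\ne0$. If $H$ is real-analytic on a connected neighborhood of $O$ and $H\circ\mu_{p,q}=H$ near $O$, then $H$ is constant.
\end{propo}

\begin{proof}
Suppose that $H$ is not constant. Near $O$ the Hamiltonian flow of $H$ commutes with $\mu_{p,q}$. So a periodic point whose orbit stays near $O$, and at which $dH\ne0$, lies on an arc of points of the same period. Proposition \ref{prop:isolated} forbids this. Hence the periodic orbits of Lemma \ref{lem:twist} that are close enough to $O$ lie in the critical set of $H$.

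This critical set is a proper real-analytic subset accumulating at $O$. Near $O$ it therefore consists of finitely many arcs issuing from $O$. The map $\mu_{p,q}$ permutes the germs of these arcs. So some iterate $\mu_{p,q}^k$ sends each germ to itself by an increasing homeomorphism. A periodic point of an increasing homeomorphism of an interval is fixed. Thus all the periodic orbits sufficiently close to $O$ are pointwise fixed by $\mu_{p,q}^k$. Then $O$ is a non-isolated fixed point of $\mu_{p,q}^k$, contrary to Proposition \ref{prop:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
For $p=q=\log_23$ we have $O=(2,2)$, $\alpha=\beta=\frac14$, $P=Q=\frac34\log_23$ and
\[
C=P^2,\qquad\Theta=\tfrac18P(P-1)(P+2)(4P^2-P-4).
\]
The number $\log_23$ is transcendental by the Gelfond--Schneider theorem. So both hypotheses of Proposition \ref{prop:criterion} hold for this pair.

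In particular, the real-analytic function $(C-1)(C-2)\Theta$ does not vanish identically on the connected domain $\{p,q>0,\ pq<4\}$. Proposition \ref{prop:criterion} applies outside the zero set of this function and the countably many hyperbolas $pq=4\cos^2(\pi r)$.
\end{proof}

\end{document}
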